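\documentclass{aastex}
\newcommand{\ud}{\,\mathrm{d}}

\usepackage{spr-astr-addons}
\usepackage{amsmath,amssymb}
\usepackage{url}

\begin{document}

\title{The Generalized Uncertainty Principle and the completeness of Friedmann universes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\shorttitle{The GUP and the completeness of Friedmann universes}

\begin{abstract}
Friedmann equations corrected by a Generalized Uncertainty Principle (GUP) are usually derived from a postulated inequality. In the well studied cases their solutions stop at a maximum density after a finite time. Keeping the entropy prescription used by Majumder (2011), we derive the equations from the optimal uncertainty relation of an arbitrary isotropic algebra with commuting coordinates, without expanding in the Planck length. Let $F(p)$ be the longitudinal part of the commutator, and suppose that there is a minimal length. We prove that a maximum density exists if and only if $\int(\int_p \ud p'/F)^{5/2}\ud p$ converges, and we bound that density from both sides. When the integral diverges, all closed FRW universes are geodesically complete and obey a common bound on the curvature. For $F\sim p^s$ this happens exactly when $1<s\le 7/5$. The GUP with linear and quadratic terms lies outside this window, but an explicit all-order completion of it lies inside. We also obtain the exact coefficient of the $\sqrt{\mathrm{Area}}$ term in the entropy.
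\end{abstract}
\vspace*{8mm}

The Einstein equations can be read as a Clausius relation on local horizons \citep{jac}. In cosmology the relevant surface is the apparent horizon, of radius $r$ and area $A$. With temperature $T=1/(2\pi r)$ and entropy $A/4$, the heat balance on this surface reproduces the Friedmann equations in every dimension and for every spatial curvature \citep{ck}. Any other entropy function gives its own pair of Friedmann equations \citep{cch}. A Planck scale correction to the entropy therefore changes the earliest stage of the universe, and one may ask whether it removes the initial singularity.

One source of such corrections is the minimal length suggested by gravitational thought experiments and by string theory \citep{mead,acv,mag}, which is encoded in a Generalized Uncertainty Principle, or GUP \citep{kmm}. \citet{zrl} computed the entropy and the Friedmann equations of the quadratic GUP as power series. \citet{maj} included a linear term and found a leading correction proportional to $\sqrt{A}$. Equations in closed form were later studied for the quadratic GUP \citep{aa}, for GUPs with a linear term \citep{salah,oca} and for an exponential GUP \citep{okcu}. Each of these works finds a maximum density. \citet{aa} showed that the curvature stays finite there, but also that this density is reached in a finite time and that the evolution cannot go on. The cyclic scenario of \citet{salah} rests on an extrapolation past that point. Bounces and early de Sitter phases are known in quasi-topological gravity, where one can choose the density to be a function of $H^2+k/a^2$ that diverges at a finite argument \citep{bueno,bm}. Our question is which deformations of the commutator, if any, produce such a function.

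The algebra behind the linear term is that of \citet{adv}. In units $\hbar=G=c=k_B=1$ it reads
\begin{equation}
\label{comm}
[x_i,x_j]=[p_i,p_j]=0\,,
\end{equation}
\begin{align}
\label{adv}
[x_i,p_j]=i\Big[&\delta_{ij}-l\Big(p\,\delta_{ij}+\frac{p_ip_j}{p}\Big)\nonumber\\
&+l^2\big(p^2\delta_{ij}+3p_ip_j\big)\Big]\,,
\end{align}
where $p=|\mathbf{p}|$ and $l$ is of the order of the Planck length. These relations are consistent up to order $l^2$. \citet{maj} represents them by the inequality
\begin{equation}
\label{old}
\delta x\,\delta p\ \ge\ 1+\beta\,\delta p+\alpha^2(\delta p)^2\,,
\end{equation}
with $\beta=-2l$ and $\alpha^2=4l^2$. This step replaces the mean of $p$ by $\delta p$ and drops the higher orders. Neither approximation is controlled when the horizon approaches the minimal length.

In this article we replace (\ref{old}) by the optimal uncertainty relation of a general algebra. We estimate that relation at large distances and near the minimal length, derive the Friedmann equations, and obtain a necessary and sufficient condition for their closed solutions to be complete with uniformly bounded curvature. The rule that turns an uncertainty relation into an entropy is a physical postulate, which we take over from \citet{zrl} and \citet{maj}. The variational treatment of the minimal length is due to \citet{dgs}. \citet{abd} characterized the optimal relation in one dimension and proved its convexity. The main new steps are the estimates (\ref{two}) and (\ref{int}) and the classification that follows from them.

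We work in $n\ge3$ space dimensions, keep (\ref{comm}), and take the general isotropic commutator
\begin{equation}
\label{gen}
[x_i,p_j]=i\Big[F_\perp(p)\Big(\delta_{ij}-\frac{p_ip_j}{p^2}\Big)+F(p)\frac{p_ip_j}{p^2}\Big]\,.
\end{equation}
We assume only that $F$ is continuous and positive on an interval $0\le p<p_\infty$, with $p_\infty\le\infty$, and that
\begin{equation}
F(p)=1+\beta p+O(p^2)\qquad(p\to0)\,.
\end{equation}
The Jacobi identity requires $(p/F_\perp)'=1/F$. With $F_\perp(0)=1$ this gives
\begin{equation}
F_\perp=\frac{p}{q(p)}\,,\qquad q(p)=\int_0^p\frac{\ud p'}{F(p')}\,.
\end{equation}
If $F=1-2lp+4l^2p^2+O(p^3)$, then $F_\perp=1-lp+l^2p^2+O(p^3)$ and we recover (\ref{adv}). Let $q_\infty=q(p_\infty)\le\infty$, and let $p(q)$ be the inverse of $q(p)$. We use the standard representation \citep{km,dgs} on wave functions $\phi(\mathbf{q})$ in the ball $q=|\mathbf{q}|<q_\infty$,
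\begin{equation}
\mathbf{x}=i\nabla_{\mathbf{q}}\,,\qquad \mathbf{p}=p(q)\,\frac{\mathbf{q}}{q}\,.
\end{equation}
The domain of $\mathbf{x}$ is the Sobolev space $H^1_0$, the closure of the smooth functions of compact support. A state will mean a normalized element of this space.

Put $\delta x=\frac{2}{n}(\sum_i\mathrm{Var}\,x_i)^{1/2}$ and $\delta p=(\sum_i\mathrm{Var}\,p_i)^{1/2}$, so that the undeformed relation is $\delta x\,\delta p\ge1$, as in (\ref{old}). A phase $e^{i\mathbf{q}\cdot\mathbf{x}_0}$ moves $\langle\mathbf{x}\rangle$ to zero without changing the momentum distribution. The least root mean square momentum compatible with $\delta x\le2r$ is therefore
\begin{equation}
\label{E}
E(r)=\inf\big\{\|p\,\phi\|:\ \|\phi\|=1,\ \|\nabla\phi\|\le nr\big\}\,.
\end{equation}
The lowest Dirichlet eigenvalue of the unit ball is $j^2$, where $j\ge\pi$ is the first positive zero of the Bessel function $J_{n/2-1}$. Hence $\delta x\ge2r_0$, with
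\begin{equation}
r_0=\frac{j}{n\,q_\infty}\,.
\end{equation}
For every $r>r_0$ the ground state of the smaller ball $q<j/(nr)$ is allowed in (\ref{E}), so $E(r)$ is finite. In particular a minimal length exists exactly when $q_\infty<\infty$.

The function $E$ is clearly non-increasing. Given two states and $0\le\tau\le1$, the state $\phi=(\tau|\phi_1|^2+(1-\tau)|\phi_2|^2)^{1/2}$ obeys
\begin{equation}
|\nabla\phi|^2\le\tau|\nabla\phi_1|^2+(1-\tau)|\nabla\phi_2|^2
\end{equation}
by the Cauchy--Schwarz inequality. So $E^2$ is a convex function of $r^2$, and is locally Lipschitz for $r>r_0$. The choice $\tau=1/2$, $\phi_2(\mathbf{q})=\phi_1(-\mathbf{q})$ shows that we may restrict (\ref{E}) to states with $\langle\mathbf{p}\rangle=0$. For such states the best possible consequence of $\delta x\le 2r$ is
\begin{equation}
\label{f}
\delta p\ \ge\ \frac{f(r)}{2r}\,,\qquad f(r)=2rE(r)\,.
\end{equation}
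This $f$ takes the place of the function $f_{GUP}$ that \citet{maj} obtains by solving (\ref{old}).

We first show that, as $r\to\infty$,
\begin{equation}
\label{ir}
f(r)=1+\frac{b_n\beta}{2r}+o\Big(\frac1r\Big)\,,
\end{equation}
where
\begin{equation}
b_n=\frac{n+1}{2n}\,c_n\,,\qquad c_n=\sqrt{\frac2n}\;\frac{\Gamma(\frac{n+1}{2})}{\Gamma(\frac n2)}\,.
\end{equation}
Write $\epsilon=1/(2r)$. The normalized Gaussian $g(\mathbf{z})\propto e^{-nz^2/4}$ has $\|\nabla g\|=n/2$, and its moments are $\langle z\rangle=c_n$, $\langle z^2\rangle=1$ and $\langle z^3\rangle=2b_n$. Fix a smooth cutoff $0\le\chi(q)\le1$, equal to $1$ near the origin and of compact support in the ball. As a trial state take $\chi\,g(\mathbf{q}/\epsilon')$, normalized, with $\epsilon'=\epsilon(1+\epsilon^2)$. The cutoff causes only exponentially small errors, so this state is allowed in (\ref{E}) for small $\epsilon$. Since $p^2=q^2+\beta q^3+O(q^4)$, it gives
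\begin{equation}
\label{irup}
f\le1+b_n\beta\epsilon+O(\epsilon^2)\,.
\end{equation}
For the opposite bound choose an allowed state $\phi$ with $\sigma\equiv\|p\,\phi\|\le E+\epsilon^3$. Near the origin the field $\mathbf{V}=\chi\,\mathbf{p}$ has divergence $F+(n-1)F_\perp$, so that
\begin{equation}
\nabla\cdot\mathbf{V}=n+\tfrac12(n+1)\beta p+O(p^2)\,.
\end{equation}
This holds uniformly in the whole ball, because $\nabla\cdot\mathbf{V}$ is bounded and $p(q)$ is increasing. Integration by parts gives $\langle\nabla\cdot\mathbf{V}\rangle\le2\sigma\|\nabla\phi\|\le n\sigma/\epsilon$, that is
\begin{equation}
\label{irlow}
\frac{\sigma}{\epsilon}\ \ge\ 1+\frac{n+1}{2n}\,\beta\,\langle p\rangle-O(\sigma^2)\,.
\end{equation}
Since $\langle p\rangle\le\sigma$, equations (\ref{irup}) and (\ref{irlow}) imply $\sigma/\epsilon\to1$.

It remains to find $\langle p\rangle$. The rescaled states $\epsilon^{n/2}\phi(\epsilon\mathbf{z})$ have gradient norm at most $n/2$. Their probability in the region $z>z_1$ is at most $\sigma^2/p(\epsilon z_1)^2$, which tends to $z_1^{-2}$. By Rellich's theorem, every sequence $\epsilon\to0$ has a subsequence along which they converge in $L^2$. The limit $\phi_0$ is normalized and has $\|\nabla\phi_0\|\le n/2$, while $\|z\phi_0\|\le1$ by Fatou's lemma. It saturates the Heisenberg inequality, so it equals $g$ up to a phase. The second moments of $p/\epsilon$ are bounded, so the first moments converge: $\langle p\rangle/\epsilon\to c_n$. Inserting this in (\ref{irlow}) proves (\ref{ir}). By monotonicity it follows that $E>0$ everywhere, so $f$ is positive and locally Lipschitz.

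We turn to the behaviour near the minimal length, and assume $q_\infty<\infty$. Introduce the variables
\begin{equation}
u=1-\frac{r_0}{r}\,,\qquad y(p)=\frac{1}{q_\infty}\int_p^{p_\infty}\frac{\ud p'}{F(p')}\,.
\end{equation}
The function $y(p)$ decreases from $1$ to $0$. After rescaling to the unit ball, with radius $\xi=q/q_\infty=1-y$, the constraint in (\ref{E}) becomes $\|\nabla\phi\|\le j/(1-u)$. Let $\mu(y)$ be the probability of the shell $1-y<\xi<1$. Then
\begin{equation}
\label{cake}
\langle p^2\rangle=\int_0^{p_\infty}2p\;\mu\big(y(p)\big)\ud p\,.
\end{equation}
The weight $p^2$ may be very singular at the wall. As in the theory of spiked potentials \citep{harrell}, a good state then withdraws from a thin boundary layer. We show that it can avoid a layer of thickness of order $u$, but no more.

Fix $0<y\le1$. Let $\theta(\xi)$ equal $0$ for $\xi\le1-y$ and $\pi/2$ for $\xi\ge1-y/2$, and be linear in between. Direct differentiation gives the IMS localization formula \citep{cfks},
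\begin{align}
\|\nabla\phi\|^2={}&\|\nabla(\phi\cos\theta)\|^2+\|\nabla(\phi\sin\theta)\|^2\nonumber\\
&-\|\phi\nabla\theta\|^2\,.
\end{align}
The function $\phi\cos\theta$ vanishes outside the ball of radius $1-y/2$, so the first term is at least $j^2(1-y/2)^{-2}\|\phi\cos\theta\|^2$. The second term is at least $j^2\|\phi\sin\theta\|^2$. Moreover $\|\phi\cos\theta\|^2\ge1-\mu$ and $\|\phi\nabla\theta\|^2\le\pi^2\mu/y^2\le j^2\mu/y^2$. With $h(u)=(1-u)^{-2}-1$, every allowed state therefore satisfies
\begin{equation}
h(u)\ \ge\ h(y/2)\,\big(1-\mu(y)\big)-\frac{\mu(y)}{y^2}\,.
\end{equation}
The function $h$ is increasing and convex, with $h(0)=0$ and $h'(0)=2$. Hence $h(y/2)\ge y$, and $h(u)\le\frac12h(y/2)$ whenever $y\ge4u$. We conclude that
\begin{equation}
\label{mulow}
\mu(y)\ \ge\ \frac{y^3}{2(1+y^3)}\ \ge\ \frac{y^3}{4}\qquad(y\ge4u)\,.
\end{equation}

For a matching state, start from the ground state of the unit ball. Its radial probability density is $v(\xi)^2$, where $v=\sqrt{2\xi}\,J_{n/2-1}(j\xi)/|J'_{n/2-1}(j)|$. This function is non-negative and satisfies $v(0)=v(1)=0$, $v'(1)=-\sqrt2\,j$ and
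\begin{equation}
v''=\Big[\frac{(n-1)(n-3)}{4\xi^2}-j^2\Big]v\,.
\end{equation}
So $v$ is convex and increasing up to some $\xi_1\in[0,1)$, and concave afterwards. On the concave part it lies below its tangent at $\xi=1$, and on the convex part it lies below $v(\xi_1)$. Thus $v\le\sqrt2\,j(1-\xi)$ everywhere. Now contract this state by the factor $1-u$. Its gradient norm becomes $j/(1-u)$, and no shell probability increases. The new state is allowed and has
\begin{equation}
\label{muup}
\mu(y)=0\ \ (y\le u)\,,\qquad \mu(y)\le\tfrac23j^2y^3\ \ (y>u)\,.
\end{equation}
Define $p_u$ by $y(p_u)=u$, with $p_u=0$ for $u\ge1$, and put
\begin{equation}
M(u)=\int_0^{p_u}2p\;y(p)^3\ud p\,.
\end{equation}
Equations (\ref{cake}), (\ref{mulow}) and (\ref{muup}) give, for every $F$ and every $r>r_0$,
\begin{equation}
\label{two}
\tfrac14\,M(4u)\ \le\ E(r)^2\ \le\ \tfrac23\,j^2M(u)\,.
\end{equation}

The Friedmann equations will involve the integral of $E$ over $u$. It is governed by the single quantity
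\begin{equation}
\label{I}
I=\int_0^{p_\infty}y(p)^{5/2}\ud p\ \le\ \infty\,.
\end{equation}
Indeed $M(u)\ge u^3p_u^2$, and exchanging the order of integration gives
\begin{equation}
\int_0^1\sqrt{M}\ud u\ \ge\ \int_0^1u^{3/2}p_u\ud u=\tfrac25\,I\,.
\end{equation}
In the other direction let $Y(p)=\int_0^py^{3/2}\ud p'$. Since $y$ decreases, $p\,y^{3/2}\le Y$. Therefore $2p\,y^3\le(Y^2)'$, and
\begin{equation}
\int_0^1\sqrt{M}\ud u\ \le\ \int_0^1Y(p_u)\ud u=I\,.
\end{equation}
Combining these bounds with (\ref{two}) we obtain
\begin{equation}
\label{int}
\frac{I}{20}\ \le\ \int_0^1E\ud u\ \le\ j\,I\,.
\end{equation}

We now pass to the FRW universe in $n+1$ dimensions, with metric
\begin{equation}
\ud s^2=-\ud t^2+a(t)^2\ud\Sigma_k^2\,,
\end{equation}
where $\ud\Sigma_k^2$ has constant curvature $k=0,\pm1$. With $H=\dot a/a$, the radius of the apparent horizon is given by
\begin{equation}
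\label{r}
\frac{1}{r^2}=H^2+\frac{k}{a^2}\,,
\end{equation}
and $A\propto r^{n-1}$. In the prescription of \citet{zrl} and \citet{maj}, a quantum crossing the horizon has $\delta x=2r$ and carries the least energy that the uncertainty relation allows. The GUP multiplies this energy by $f$, and the entropy is postulated to change by the same factor,
\begin{equation}
\label{S}
\ud S=\tfrac14\,f(r)\ud A\,.
\end{equation}
A fluid of density $\rho$ and pressure $P$ carries the energy $A(\rho+P)Hr\ud t$ across the horizon in a time $\ud t$ \citep{ck}. We equate this to $T\ud S$ and use $\dot r=-Hr^3(\dot H-k/a^2)$. The result is
\begin{equation}
\label{fr1}
f(r)\Big(\dot H-\frac{k}{a^2}\Big)=-\frac{8\pi}{n-1}(\rho+P)\,.
\end{equation}
With the continuity equation $\dot\rho=-nH(\rho+P)$ it integrates to
\begin{equation}
\label{fr2}
\kappa\rho=\Phi(r)\equiv4\int_r^\infty\frac{E(r')}{r'^2}\ud r'\,,
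\end{equation}
where $\kappa=16\pi/[n(n-1)]$ and any cosmological constant is included in $\rho$. Equations (\ref{fr1}) and (\ref{fr2}) are the modified Friedmann equations to all orders. For $n=3$ and large $r$, equation (\ref{ir}) gives
\begin{align}
S&=\frac A4+b_3\,\beta\sqrt{\pi}\,\sqrt{\frac A4}+o(\sqrt A)\,,\\
\frac{8\pi\rho}{3}&=\frac1{r^2}+\frac{b_3\,\beta}{3r^3}+o(r^{-3})\,.
\end{align}
The leading corrections of \citet{maj} thus survive, but in our normalization they are multiplied by $b_3=\frac43\sqrt{2/(3\pi)}\approx0.61$.

When there is a minimal length we have $\Phi=(4/r_0)\int_u^1E\ud u'$. The supremum $\rho_{max}$ of the densities allowed by (\ref{fr2}) is approached as $r\to r_0$, and (\ref{int}) yields
\begin{equation}
\label{rho}
\frac{I}{5\,r_0}\ \le\ \kappa\,\rho_{max}\ \le\ \frac{4j\,I}{r_0}\,.
\end{equation}
So a minimal length implies a maximum density if and only if $I<\infty$.

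To study the solutions we allow any matter for which $\rho$ is a positive $C^2$ function of $a\in(0,\infty)$ and $|\rho+P|\le W\rho$ for some constant $W$. This includes all mixtures of radiation, dust and positive vacuum energy. Because $E$ is non-increasing, $\Phi\le4E/r=2f/r^2$. Equations (\ref{fr1}) and (\ref{fr2}) then give
\begin{equation}
\Big|\frac{\ddot a}{a}-\frac1{r^2}\Big|=\Big|\dot H-\frac k{a^2}\Big|\le\frac{nW\Phi}{2f}\le\frac{nW}{r^2}\,.
\end{equation}
The quantities $\ddot a/a$ and $1/r^2$ are the only independent components of the Riemann tensor in the comoving orthonormal frame. Hence a minimal length bounds every polynomial invariant of that tensor, whatever the amount of matter. For example,
\begin{align}
\label{kre}
R_{\mu\nu\lambda\sigma}R^{\mu\nu\lambda\sigma}&=4n\Big(\frac{\ddot a}{a}\Big)^2+\frac{2n(n-1)}{r^4}\nonumber\\
&\le\frac{4n(1+nW)^2+2n(n-1)}{r_0^4}\,.
\end{align}
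If $q_\infty=\infty$ there is no such bound. Every $r>0$ is then allowed, and a closed radiation universe can be given initial data $H=0$, $a=r$ with $r$ as small as we like.

Bounded curvature does not yet imply completeness. The derivative $\Phi'=-2f/r^3$ is negative and locally Lipschitz, so (\ref{fr2}) determines a function $r(a)$ wherever $\rho(a)<\rho_{max}$. The Friedmann equations become
\begin{equation}
\label{ode}
\dot a^2=U(a)\equiv\frac{a^2}{r(a)^2}-k\,,\qquad \ddot a=\tfrac12U'(a)\,,
\end{equation}
with $U'$ locally Lipschitz. The initial value problem therefore has a unique maximal solution.

Suppose first that $I=\infty$, so that $U$ is defined for all $a>0$. For $k=1$, equation (\ref{r}) gives
\begin{equation}
a>r_0\,,\qquad |H|<\frac1{r_0}\,.
\end{equation}
On a finite time interval $(a,\dot a)$ then stays in a compact subset of the domain of (\ref{ode}). So the solution exists for all real $t$. Along a geodesic with affine parameter $\lambda$, the speed on the unit sphere is $L/a^2$ with $L$ constant, and $(\mathrm{d}t/\mathrm{d}\lambda)^2-L^2/a^2$ is constant. Both velocities are bounded, because $a>r_0$. For bounded $\lambda$ the geodesic therefore stays in a compact subset of the tangent bundle. Hence all timelike, null and spacelike geodesics are complete.

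We can describe these solutions more closely for $P=w\rho$, where $\rho=Ca^{-N}$ and $N=n(1+w)$. Take $k=1$ and $N>2$, which covers dust and radiation. With $Z(r)=r^N\Phi(r)$ we have
\begin{equation}
\label{Z}
U+1=\Big(\frac{\kappa C}{Z(r)}\Big)^{2/N},\qquad \frac{rZ'}{Z}=N-\frac{4E}{r\Phi}\,.
\end{equation}
By (\ref{ir}), $rZ'/Z\to N-2>0$ as $r\to\infty$. As $r\to r_0$ both $\Phi$ and $E$ diverge. For any fixed $r_1>r$ we have $\Phi(r)\le4E(r)(1/r-1/r_1)+\Phi(r_1)$. Letting $r\to r_0$ and then $r_1\to r_0$ shows that $\Phi/E\to0$, so $Z'<0$ near $r_0$. Thus $Z$ diverges monotonically at both ends of its range. For large $C$ the allowed set $Z\le\kappa C$ is then a compact interval whose ends give simple zeros of $U$. The scale factor is periodic. At the bounce $a=r$, and this radius tends to $r_0$ as $C\to\infty$.

Suppose next that $I<\infty$, and take $\rho=Ca^{-N}$ with $N>0$. Equation (\ref{fr2}) requires $a\ge a_*=(C/\rho_{max})^{1/N}$, and
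\begin{equation}
\dot a^2\to\frac{a_*^2}{r_0^2}-k\qquad(a\to a_*)\,.
\end{equation}
For $k\le0$ this limit is positive and $U$ has no zeros. Every expanding solution therefore left $a_*$ a finite time ago. For $k=1$ and large $C$ the limit is again positive. If $N>2$, the function $Z$ is now bounded near $r_0$ and still increases to infinity at large $r$. The allowed set is then a single interval that starts at $r_0$ and ends at a simple zero of $U$. Every solution with such a $C$ starts at $a_*$, turns around once, and returns to $a_*$ in a finite time. In all these cases $\dot a\ne0$ at $a_*$. A $C^1$ continuation of $a(t)$ would have $\rho>\rho_{max}$ and could not solve (\ref{fr2}). The comoving geodesics of the maximal solution are therefore incomplete. We have proved the following.

\medskip
\noindent\textbf{Theorem.} \textit{Consider the Friedmann equations (\ref{fr1}) and (\ref{fr2}) of the algebra (\ref{comm}), (\ref{gen}). Their maximal closed solutions are all geodesically complete, with a bound on the curvature that depends on the matter only through $W$, if and only if}
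\begin{equation}
\label{crit}
\begin{gathered}
\int_0^{p_\infty}\frac{\ud p}{F(p)}<\infty\quad\text{\textit{and}}\\
\int_0^{p_\infty}\bigg(\int_p^{p_\infty}\frac{\ud p'}{F(p')}\bigg)^{5/2}\ud p=\infty\,.
\end{gathered}
\end{equation}
\textit{If the first condition fails, closed radiation universes reach arbitrarily large curvature. If the first holds and the second fails, there is a finite maximum density, which obeys (\ref{rho}), and every closed universe with enough radiation ends at that density in a finite time.}
\medskip

Let us apply the criterion. We write $\asymp$ when the ratio of two quantities lies between positive constants. Suppose $F\asymp p^s$ at large $p$. The first condition in (\ref{crit}) means $s>1$, and then $y\asymp p^{1-s}$. So (\ref{crit}) is equivalent to
\begin{equation}
\label{win}
1<s\le\frac75\,.
\end{equation}
Every $F$ that grows at least like a power $s>7/5$ gives a maximum density. This includes all positive polynomials of degree two or more, in particular $1+\beta p+\alpha^2p^2$, as well as exponentials. It is also the outcome for every algebra with both a minimal length and a maximal momentum, since $I\le p_\infty$. On the other hand, (\ref{crit}) involves only the tail of $F$, so no expansion to finite order in the Planck length can decide it. For example,
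\begin{equation}
\label{ex}
F(p)=\Big(1-3lp+\tfrac{15}{2}\,l^2p^2\Big)^{2/3}
\end{equation}
is positive for all $p$ and equals $1-2lp+4l^2p^2+O(l^3p^3)$. It gives an exact algebra that agrees with (\ref{adv}) to the order at which (\ref{adv}) is defined. It has $s=4/3$, so all of its closed universes are complete.

In the window (\ref{win}) we can also describe the flat universe. Put $\nu=(7-5s)/[2(s-1)]\ge0$. As $u\to0$ we have $p_u\asymp u^{-1/(s-1)}$ and $M\asymp p_u^{5-3s}\asymp u^{-2-2\nu}$. Equation (\ref{two}) then gives
\begin{equation}
f\asymp u^{-1-\nu},\qquad
\Phi\asymp\begin{cases}u^{-\nu}&(\nu>0)\\ \ln(1/u)&(\nu=0)\,.\end{cases}
\end{equation}
For $\rho=Ca^{-N}$ with $N>0$, the expanding solution has $H=1/r(a)<1/r_0$. It exists for all $t$, with $a\to0$ and $H\to1/r_0$ as $t\to-\infty$. The big bang is thus replaced by a de Sitter phase. In this phase $|\dot H|=N\Phi/(2f)\asymp a^{N/\nu}$ if $\nu>0$, and $|\dot H|$ falls faster than any power of $a$ if $\nu=0$. As in the flat chart of de Sitter space, null geodesics reach $a=0$ at finite affine parameter. For $n=3$, \citet{yq} showed that such a boundary is regular and continuously extendible if $\dot H/a^2$ converges, and is a parallelly propagated curvature singularity if $\dot H/a^2$ diverges. Here $\dot H/a^2\to0$ for $s>(N+7)/(N+5)$, and it diverges for $s<(N+7)/(N+5)$. The threshold is $11/9$ for radiation and $5/4$ for dust. With (\ref{ex}) the flat metric is extendible in both cases, although the density diverges at the boundary.

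Finally we examine how the result depends on the thermodynamic postulate. A different constant in $\delta x=2r$ only rescales $r$ and $f$, and leaves (\ref{crit}) unchanged. One may also measure the energy of the quantum by $\langle p^m\rangle^{1/m}$ with any $m\ge1$. The bounds (\ref{mulow}) and (\ref{muup}) do not involve $m$. Replace $2p$ by $mp^{m-1}$ in (\ref{cake}) and in $M$, and take $Y=\int_0^py^{3/m}\ud p'$. The same two steps show that $\int_0^1M^{1/m}\ud u$ lies between $m/(m+3)$ and $1$ times $\int y^{1+3/m}\ud p$. The density is then unbounded exactly for $1<s\le(2m+3)/(m+3)$. So quadratic growth gives a maximum density for every $m$, while $1<s\le5/4$ never does.

A more substantial change is the reciprocal rule $\ud S=\ud A/(4f)$ used by \citet{aa} and \citet{salah}, which replaces $\Phi$ by $2\int_r^\infty\ud r'/(fr'^3)$. With a minimal length, $f\ge2r_0E(r_1)$ for $r_0<r\le r_1$, and $f\to1$ at infinity. This integral therefore stays finite at $r_0$, and our argument for $I<\infty$ applies unchanged. Under the reciprocal rule, the maximum density and the termination found by those authors occur for every algebra (\ref{gen}) with a minimal length.

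We have derived the GUP modified Friedmann equations from the commutator itself, for the whole class of isotropic algebras with commuting coordinates. Under the postulate (\ref{S}), the slope of $F$ at the origin fixes the $\sqrt A$ term in the entropy, and the integral of $1/F$ fixes the limiting curvature. The tail integral (\ref{I}) then decides whether a large closed universe bounces or comes to an end. These statements concern exactly homogeneous and isotropic universes. Their stability, and the corresponding criterion for noncommuting coordinates, are not addressed here.

\end{document}
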